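\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\dd}{\mathfrak d}
\newcommand{\spin}{\mathfrak{spin}(7)}
\newcommand{\Spin}{{\rm Spin}(7)}
\newcommand{\db}{\partial_{\bar\zeta}}

\title{Murphy's law for associative submanifolds\\ in nearly parallel $G_2$-manifolds}
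\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The moduli space of compact associative submanifolds of a nearly parallel $G_2$-manifold is locally a real analytic set. We show that it can be arbitrarily singular. Up to a smooth factor, every complex algebraic singularity defined over $\Q$ occurs for the round $7$-sphere, and hence in the moduli space of Cayley cones in $\R^8$. Every real algebraic singularity defined over $\Q$ occurs for the space form $S^7/Q_8$.

In all of our examples, every infinitesimal deformation is unobstructed to second order. The main step is to determine the associative deformations of links of complex cones.
\end{abstract}

\section{Introduction}

A $3$-submanifold $L$ of a nearly parallel $G_2$-manifold is associative when the cone over it is Cayley. Compact associative submanifolds of the round $S^7$ are therefore the links of the cones in $\R^8$ on which conical singularities of Cayley submanifolds are modelled. To understand these singularities, one needs to know how such links move in families.

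The infinitesimal deformations of a compact $L$ form the kernel of a self-adjoint Dirac operator $D$ (\cite{McLean, K1}). The associative submanifolds near $L$ form a germ $\M_L$ of a real analytic subset of $\ker D$ (\cite[Remark 3.7]{K2}). This germ has mainly been studied in symmetric examples. Kawai \cite{K1} proved that it is smooth for the Hopf lift of the homogeneous twisted cubic. In \cite{K2} he gave a criterion for an infinitesimal deformation to be unobstructed to second order. He verified it for Lotay's example $A_3$ (\cite{L2}), and took this as a sign that the deformations of $A_3$ may be integrable. Infinitesimal deformations of complex cones were studied by Lotay \cite{L1} and Moore \cite{M1}. In higher dimensions, Chen and Lien \cite{CL} recently found obstructions for the special Lagrangian Harvey--Lawson cones in $\C^8$ and $\C^9$.

In this paper we ask which germs $\M_L$ can occur, and how much the second order test reveals about them. Call two germs $X,X'$ of real analytic sets {\bf stably isomorphic}, and write $X\sim X'$, if $X\times\R^a$ and $X'\times\R^b$ are analytically isomorphic for some $a,b$. Let $\Z_4\subset Q_8\subset\Spin$ be the cyclic and quaternion groups of Section \ref{sec:prelim}. They act freely on $S^7$.

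\begin{theorem}\label{thm:main}
Let $Z$ be an affine algebraic set defined by polynomials with rational coefficients.
\begin{enumerate}
\item For every $z\in Z(\C)$ there is a compact connected embedded associative submanifold $L\subset S^7$ with $\M_L\sim(Z(\C),z)$.
\item For every $z\in Z(\R)$ there is a compact connected embedded associative submanifold $L\subset S^7/Q_8$ with $\M_L\sim(Z(\R),z)$.
\end{enumerate}
In both cases, $L$ can be chosen so that all of its infinitesimal deformations are unobstructed to second order.
\end{theorem}

This is an associative counterpart of Vakil's Murphy's law \cite{Vakil} in algebraic geometry. It shows that the second order test, even when it is passed by all of $\ker D$, puts no restriction on these singularity types. It also has the following consequences.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item Up to homeomorphism and products with Euclidean spaces, the germs $\M_L$ in nearly parallel $G_2$-manifolds are exactly the germs of real analytic sets. All of them occur in $S^7/Q_8$, and all complex analytic germs occur in $S^7$.
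\item For every $k\ge1$, some compact associative submanifold of $S^7$ has an infinitesimal deformation which is unobstructed to order $k$, but is not tangent to any smooth family of associative submanifolds.
\end{enumerate}
\end{corollary}

Our examples come from the Hopf lifts $L_C\subset S^7$ of smooth curves $C\subset\CP^3$. Cayley deformations of a \emph{compact} complex surface in a Calabi--Yau $4$-fold remain complex for homological reasons (\cite{M2}). This argument is not available for cones. Indeed, $L_C$ can have infinitesimal deformations which are neither holomorphic nor induced by $\Spin$ (Remark \ref{rem:conic}). We call $C$ \emph{nonresonant} if a spectral condition excluding them holds (Definition \ref{def:nonres}). Let $\HH_C$ be the reduced germ at $C$ of the Hilbert scheme of $\CP^3$, and let $\sigma$ be the antiholomorphic involution of $\CP^3$ induced by $Q_8/\Z_4$. Our main step is the following.

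\begin{theorem}\label{thm:comparison}
Let $C\subset\CP^3$ be a smooth connected curve.
\begin{enumerate}
\item In $S^7/\Z_4$ we have $\M_{L_C/\Z_4}\cong\HH_C$. If $\sigma(C)=C$, then in $S^7/Q_8$ the germ $\M_{L_C/Q_8}$ is isomorphic to the fixed set $\HH_C^\sigma$.
\item If $C$ is nonresonant, then every associative submanifold near $L_C$ is the image of a Hopf lift under an element of $\Spin$, and $\M_{L_C}\cong\HH_C\times\R^6$.
\item There is a nonresonant smooth connected curve $C'$ with $\HH_{C'}\sim\HH_C$.
\end{enumerate}
\end{theorem}

Parts 1 and 2 do not assume that the Hilbert scheme is smooth. We prove them by showing that any other nearby associative submanifold would have larger volume. For Part 3, we smooth the union of a curve with many plane curves. The nodes shift every unwanted eigenvalue by an amount of logarithmic order.

It remains to find space curves with prescribed $\HH_C$. Vakil's curves lie in projective spaces of large dimension, so they cannot be used here. We need curves in $\CP^3$, including $\sigma$-invariant ones, but only the reduced structure of their Hilbert scheme. We construct them in the appendices. Like Vakil, we start from Mn\"ev's theorem \cite{Mnev, Laf}.

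\begin{remark}
Our results describe $\M_L$ as an analytic set, without the nilpotents of the Kuranishi space. We do not know whether every real singularity occurs in $S^7$ itself. Our examples come from complex geometry, and we make no claim about $A_3$.
\end{remark}

The paper is arranged as follows. Section \ref{sec:prelim} collects facts about $S^7$. Section \ref{sec:hopf} treats deformations of Hopf lifts and proves Parts 1 and 2 of Theorem \ref{thm:comparison}. Section \ref{sec:nonres} proves Part 3. Section \ref{sec:proof} deduces Theorem \ref{thm:main} and Corollary \ref{cor:main}. The appendices contain the algebraic geometry.

\medskip
\noindent{\bf Notation}: We write $\langle\cdot,\cdot\rangle$ for real inner products and $(\cdot,\cdot)$ for Hermitian ones, which are linear in the first variable. The Fubini--Study metric is normalized so that $S^7\to\CP^3$ is a Riemannian submersion. The normal bundle of $C$ in $\CP^3$ is $N_C$, and $N_C(m)=N_C\otimes\OO(m)$.

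\section{$G_2$ and $\Spin$ geometry of $S^7$}\label{sec:prelim}

Identify $\R^8$ with $\C^4$, with complex structure $J$, K\"ahler form $\omega$ and holomorphic volume form $\Omega$. The Cayley form is $\Phi=\frac12\omega^2+{\rm Re}\,\Omega$. At $x\in S^7$ put $\xi=Jx$, $\alpha=\xi^\flat$ and $\Upsilon=i(x)\Omega$. On $S^7$ we have
\[
\varphi=\alpha\wedge\omega+{\rm Re}\,\Upsilon,\qquad *\varphi=\Phi|_{S^7},\qquad d\alpha=2\omega,\qquad i(\xi)\omega=0,\qquad i(\xi)\Upsilon=0 .
\]
Both $J$ and the map $j(z_1,z_2,z_3,z_4)=(-\bar z_2,\bar z_1,-\bar z_4,\bar z_3)$ preserve $\Phi$. Let $\Z_4$ be the group generated by $J$, and $Q_8$ the group generated by $J$ and $j$. The involution $\sigma$ of $\CP^3$ is induced by $j$.

We use the following standard facts (\cite{HL, McLean}). Write $\mathfrak{so}(8)=\spin\oplus\mathfrak m$ orthogonally.
\begin{itemize}
\item The space $\mathfrak m\cong\R^7$ contains $J$, and its elements satisfy $I^2=-|I|^2$. The group $\Spin$ acts transitively on its unit sphere, and the stabilizer of $J$ is ${\rm SU}(4)$.
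\item The space $\mathfrak a\cong\Lambda^2\C^4$ of antilinear skew endomorphisms is the sum of the real $6$-dimensional spaces $\mathfrak a\cap\spin$ and $\mathfrak m\cap J^\perp$.
\item A Cayley plane $T$ gives an orthogonal splitting $\mathfrak m=\R^3\oplus\R^4$. Elements of the first summand preserve $T$, and those of the second map $T$ into $T^\perp$.
\end{itemize}
For $B\in\mathfrak a$, the formula $\beta_B(y,z)=(z,By)$ defines a complex bilinear skew form.

Let $L\subset S^7$ be a compact associative submanifold, with normal bundle $\nu$ and local oriented orthonormal frame $e_1,e_2,e_3$. For a small section $V$ of $\nu$, let $L_V$ be the image of $x\mapsto(x+V(x))/|x+V(x)|$. Then $L_V$ is associative if and only if a real analytic first order equation $F(V)=0$ holds. Its linearization is the self-adjoint elliptic operator
\begin{equation}\label{eq:D}
DV=\sum_i e_i\times\nabla^\perp_{e_i}V+V,\qquad
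\langle DV,\eta\rangle=(\mathcal L_V{*\varphi})(e_1,e_2,e_3,\eta)\quad(\eta\in\nu).
\end{equation}
See \cite[Section 3.1]{K2}. Lyapunov--Schmidt reduction gives analytic maps $v\mapsto V(v)=v+O(|v|^2)$ and $v\mapsto\kappa(v)\in\ker D$ near $0\in\ker D$, with $F(V(v))=\kappa(v)$. The small solutions of $F=0$ are the $V(v)$ with $\kappa(v)=0$, and we set $\M_L=\kappa^{-1}(0)$. In a free quotient of $S^7$ we use invariant sections. An element $V_1\in\ker D$ is {\bf unobstructed to order $k$} if $F(tV_1+t^2V_2+\dots+t^kV_k)=O(t^{k+1})$ for some $V_2,\dots,V_k$.

For $B\in\mathfrak{so}(8)$, let $K_B=(Bx)^\perp$ be the normal component of the corresponding Killing field along $L$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item We have $DK_B=0$ for $B\in\spin$, and $DK_B=4K_B$ for $B\in\mathfrak m$.
\item We have $\alpha\wedge\omega|_L=(1-|K_J|^2)\,{\rm vol}_L$.
\item The volume is constant on the germ $\M_L$.
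\end{enumerate}
\end{lemma}

\begin{proof}
1. The case $B\in\spin$ is clear from \eqref{eq:D}. For the other case we may take $B=J$, by transitivity. On $S^7$ we have $\Omega=i\alpha\wedge\Upsilon$, so $\mathcal L_\xi{*\varphi}=-4\,{\rm Im}\,\Omega=-4\,\alpha\wedge\varphi$. Evaluating on $(e_1,e_2,e_3,\eta)$ gives $4\alpha(\eta)=4\langle K_J,\eta\rangle$.

2. Split $J=I_1+I_2$ with respect to the Cayley plane $T=\R x\oplus T_xL$. Then $|K_J|=|I_2|$ and $\frac12\omega^2|_T=|I_1|^2\,{\rm vol}_T$. Now use $\alpha\wedge\omega=i(x)\frac12\omega^2$.

3. Associative submanifolds are minimal, so the volume is constant along analytic arcs in $\M_L$. The volume is an analytic function, so the curve selection lemma gives the claim.
\end{proof}

\section{Deformations of Hopf lifts}\label{sec:hopf}

Let $C\subset\CP^3$ be a smooth connected curve and let $L=L_C$ be its preimage in $S^7$. The cone over $L$ is complex, so $L$ is associative.

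\subsection{Infinitesimal deformations}

The reduction to eigenvalue problems on $C$ is due to Moore \cite{M1}; see also \cite{L1}. We derive the form that we need.

The fibres of $\nu$ are complex subspaces of $\C^4$, constant along each Hopf circle. A section $V$ has {\bf weight} $m$ if $V(e^{i\theta}x)=e^{i(m+1)\theta}V(x)$. The sections of weight $m$ are the smooth sections of $N_C(m)$. For a unit vector $e\in TL$ orthogonal to $\xi$, put
\[
\dd_eV=\nabla^\perp_eV+J\nabla^\perp_{Je}V .
\]
This is the Cauchy--Riemann operator of $N_C(m)$. Let $\Box=\dd^*\dd=2\bar\partial^*\bar\partial$ and
\[
E_m(C)=\{V\in C^\infty(C,N_C(m));\ \Box V=-m(m+4)V\}.
\]
Thus $E_m=0$ unless $-4\le m\le0$. Also $E_0=H^0(N_C)$ and $E_{-4}=H^0(N_C(-4))$.

\begin{lemma}\label{lem:weights}
We have $\ker D\oplus\ker(D-4)=\bigoplus_mE_m(C)$. Moreover, $D=0$ on $E_0$, $D=4$ on $E_{-4}$, and $\dim E_{-3}=\dim E_{-1}$.
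\end{lemma}

\begin{proof}
Use the frame $\xi,e,Je$ in \eqref{eq:D}. For $\eta\in\nu$ we have $\xi\times\eta=J\eta$. The product $e\times\eta$ is given by ${\rm Re}\,\Upsilon$, so $Je\times\eta=e\times J\eta$. Hence on sections of weight $m$,
\[
D=D_H-m,\qquad D_HV=e\times\dd_eV .
\]
The operator $D_H$ is self-adjoint and $|D_HV|=|\dd V|$, so $D_H^2=\Box$.

The rotation $x\mapsto e^{i\theta}x$ multiplies $\Upsilon$ by $e^{4i\theta}$, and $e\times\eta$ is antilinear in $\eta$. Therefore $D_H$ changes weight $m$ into weight $-4-m$, and so it reverses the sign of $m+2$. It follows that $(D-2)^2=\Box+(m+2)^2$ on weight $m$. This proves the first statement. Finally, $D_H$ vanishes on $E_0$ and $E_{-4}$, and it interchanges $E_{-1}$ and $E_{-3}$, where $D_H^2=3$.
\end{proof}

For $B\in\mathfrak a$ the field $K_B$ has weight $-2$. It lies in $E_{-2}(C)$ by Lemmas \ref{lem:basic} and \ref{lem:weights}.

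The map $B\mapsto K_B$ is injective on $\mathfrak a$ unless $C$ is a line. To see this, suppose that $K_B=0$, and let $x(\zeta)\in\C^4$ be a local holomorphic parametrization. The expression $x(\zeta)\wedge x'(\zeta)\wedge Bx(\zeta')$ is holomorphic in $\zeta$ and antiholomorphic in $\zeta'$. It vanishes for $\zeta=\zeta'$, hence identically. The tangent lines of $C$ have no common point, so $B$ vanishes on the span of $C$. Then the kernel of the skew form $\beta_B$ has dimension at least $3$, and $B=0$.

\begin{definition}\label{def:nonres}
The curve $C$ is {\bf nonresonant} if it is not a line, $E_{-1}(C)=0$, and $E_{-2}(C)=\{K_B;\ B\in\mathfrak a\}$.
\end{definition}

For nonresonant $C$, Lemmas \ref{lem:basic} and \ref{lem:weights} give
\begin{equation}\label{eq:kernels}
\begin{aligned}
\ker D&=H^0(N_C)\oplus\{K_B;\ B\in\mathfrak a\cap\spin\},\\
\ker(D-4)&=H^0(N_C(-4))\oplus\{K_I;\ I\in\mathfrak m\cap J^\perp\}.
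\end{aligned}
\end{equation}
The $\Z_4$-invariant sections are those with weights in $4\Z$. So for \emph{every} $C$, the $\Z_4$-invariant parts of these kernels are $H^0(N_C)$ and $H^0(N_C(-4))$.

\begin{remark}\label{rem:conic}
Resonance does occur. For a plane curve, $N_C(-1)$ has a trivial parallel summand, on which $\Box$ is the scalar Laplacian. Its first positive eigenvalue is $4$ for the round conic, and tends to $0$ as the conic degenerates to two lines. So $E_{-1}\neq0$ for some smooth conic. On $E_{-1}\oplus E_{-3}$ the operator $D-2$ has square $4$ and trace $0$, so $D$ has additional kernel there.
\end{remark}

\subsection{Second order deformations}

\begin{proposition}\label{prop:second}
If $C$ is nonresonant, all infinitesimal deformations of $L_C$ are unobstructed to second order. The same holds for $L_C/Q_8$ whenever $\sigma(C)=C$.
\end{proposition}

\begin{proof}
By \cite[Lemma 3.6 and Proposition 3.8]{K2}, an element $V\in\ker D$ is unobstructed to second order if and only if
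\[
Q(V)=\sum_{i,k}\langle V,{\rm II}(e_i,e_k)\rangle\,e_i\times\nabla^\perp_{e_k}V
\]
is $L^2$-orthogonal to $\ker D$, where ${\rm II}$ is the second fundamental form. Applying $e^{tB}\in\Spin$ to a second order deformation adds $K_B$ to its velocity. So we may assume that $V$ has weight $0$. Since ${\rm II}(\xi,\cdot)=0$, only $e$ and $Je$ contribute to $Q(V)$. As in Lemma \ref{lem:weights}, it follows that $Q(V)$ has weight $-4$. In both cases the kernel has only the weights $0$ and $-2$.
\end{proof}

\subsection{Actual deformations}

For a $C^1$-small section $V$ of $\nu$, set $\Theta(V)=\int_{L_V}\alpha\wedge\omega$. Let $\Lambda V=\partial_\theta V-JV$, where $\partial_\theta$ is the derivative along the Hopf circles. Thus $\Lambda=im$ on weight $m$. For the parametrization $y=(x+V)/|x+V|$ of $L_V$,
\begin{equation}\label{eq:Lambda}
\partial_\theta y-Jy\ \text{ is the component of }\ \Lambda V/|x+V|\ \text{ orthogonal to } y .
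\end{equation}

\begin{lemma}\label{lem:Theta}
Let $v$ have weight $0$. As $v,U\to0$ in $C^1$, we have
\[
\Theta(v+U)={\rm Vol}(L)+2\int_L\omega(U,\Lambda U)+o(\|U\|_{C^1}^2).
\]
\end{lemma}

\begin{proof}
Since $d(\alpha\wedge\omega)=2\omega^2$, along any family $y_t$ we have
\[
\frac{d\Theta}{dt}=2\int_L\omega^2\big(\partial_ty,\ \partial_\theta y-Jy,\ dy(e),\ dy(Je)\big).
\]
Here we have subtracted $Jy$, which is allowed because $i(\xi)\omega=0$. By \eqref{eq:Lambda}, $d\Theta$ vanishes at every section of weight $0$. Hence $\Theta(v)=\Theta(0)={\rm Vol}(L)$. For the family $V=tU$, the formula gives $d\Theta/dt=4t\int\omega(U,\Lambda U)+O(t^2)$. The functional $\Theta$ is smooth on $C^1$, so Taylor's formula at $v$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}, Parts 1 and 2]
Let $L_n$ be associative submanifolds converging to $L$. The convergence is smooth, by elliptic regularity. For Part 1 we assume that the $L_n$ are $\Z_4$-invariant, and for Part 2 that $C$ is nonresonant.

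In the second case we first normalize $L_n$. On $L$, the quadratic form $I\mapsto\|K_I\|^2_{L^2}$ on $\mathfrak m$ has kernel $\R J$. So on $L_n$ it has a unit minimizer $I_n$ with $I_n\to J$. We move $L_n$ by $e^{B_n}$, for suitable $B_n\to0$ in $\mathfrak a\cap\spin$, to arrange that $I_n=J$. Then $K_J$ is $L^2$-orthogonal on $L_n$ to all $K_I$ with $I\in\mathfrak m\cap J^\perp$.

Let $W_n$ be the field $K_J$ on $L_n$, and $\delta_n=\|W_n\|_{L^2}$. We claim that $\delta_n=0$ for large $n$. Otherwise, by Lemma \ref{lem:basic} and elliptic estimates, a subsequence of $W_n/\delta_n$ converges smoothly to a section $W$ of $\nu$ with $DW=4W$ and $\|W\|_{L^2}=1$. In the first case $W$ is $\Z_4$-invariant. In the second it is orthogonal to the $K_I$ in \eqref{eq:kernels}. In both cases $W$ has weight $-4$.

Write $L_n=L_{V_n}$ and $V_n=v_n+U_n$, where $v_n$ is the component of weight $0$. By \eqref{eq:Lambda}, $W_n$ is the projection of $-\Lambda U_n/|x+V_n|$ to the normal bundle of $L_n$. Hence $\Lambda U_n/\delta_n\to-W$ smoothly. On sections with no component of weight $0$, the operator $\Lambda$ is inverted by integration along the circles, which is bounded in $C^1$. So $U_n/\delta_n$ converges in $C^1$ to a section $U$ of weight $-4$ with $\|U\|_{L^2}=1/4$. Thus $\int\omega(U,\Lambda U)=-1/4$. Lemmas \ref{lem:basic} and \ref{lem:Theta} now give
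\[
{\rm Vol}(L_n)=\Theta(V_n)+\delta_n^2={\rm Vol}(L)+\tfrac12\delta_n^2+o(\delta_n^2).
\]
This contradicts the constancy of the volume on $\M_L$, and proves the claim. By Lemma \ref{lem:basic} and Wirtinger's inequality, the cone over $L_n$ is then complex. So $L_n$ is the Hopf lift of a curve near $C$.

It remains to compare analytic structures. Embed the germ of the Hilbert scheme in its Zariski tangent space $H^0(N_C)$, and write $C_h$ for the curve with parameter $h$. Locally on $C$, these curves are graphs of functions which are holomorphic in the point and in $h$. Extend these functions to all small $h\in H^0(N_C)$, apply $e^B$, write the results as normal graphs over $L$, and patch them by a partition of unity on $L$. After $L^2$-projection we obtain an analytic map germ
\[
\Psi:H^0(N_C)\times(\mathfrak a\cap\spin)\to\ker D,\qquad d\Psi_0(h,B)=h+K_B .
\]
For $h\in\HH_C$ it sends $(h,B)$ to the point of $\M_L$ representing $e^BL_{C_h}$.

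In Part 2, $\Psi$ is a local analytic diffeomorphism by \eqref{eq:kernels}, and we have shown that it maps $\HH_C\times\R^6$ onto $\M_L$. In Part 1, we take $B=0$ and project to the $\Z_4$-invariant kernel $H^0(N_C)$. This gives $\HH_C\cong\M_{L/\Z_4}$. This bijection intertwines $\sigma$ and $j$, so it identifies their fixed sets.
\end{proof}

\section{Nonresonant curves}\label{sec:nonres}

\subsection{Eigensections on a degenerating curve}

Let $S\subset\CP^3$ be a smooth surface and $C\subset S$ a smooth curve. For a section $s$ of $N_C(m)$, let $w(s)=(\,\cdot\,,\bar\partial s)$. This is a $(1,0)$-form with values in $N_C(m)^*$. Since $TC\otimes N_{C/S}=\Lambda^2TS$ along $C$, we may define, for $x\in C$,
\[
r_x(s)=\big(s(x)\bmod T_xS,\ \ w(s)|_{\Lambda^2T_xS}\big)\in N_S(m)_x\oplus\Lambda^2T^*S(-m)_x .
\]
The target does not depend on $C$. We have $r_x(s)=0$ exactly when $s(x)$ is tangent to $S$ and $\dd s(x)$ is orthogonal to $S$.

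Let $f_0,f_1$ be holomorphic sections of a line bundle on $S$. Suppose that the divisor $C_0=\{f_0=0\}$ is a union of smooth curves $C^a$, meeting transversally with no triple points, and that $f_1\ne0$ at the nodes. Then $C_\varepsilon=\{f_0=\varepsilon f_1\}$ is smooth for small $\varepsilon\ne0$.

Limits of $\bar\partial$-operators at nodes were studied in \cite{SS}. The new point of the next lemma is that an eigenvalue which stays \emph{exactly} constant forces the limiting eigensections to match.

\begin{lemma}\label{lem:node}
Fix $m\in\Z$ and $\mu>0$. Let $\mathcal E$ be the space of tuples $(s^a)$ of sections of $N_{C^a}(m)$ with $\Box s^a=\mu s^a$, such that $r_x(s^a)=r_x(s^b)$ at every node $x\in C^a\cap C^b$. For small $\varepsilon\neq0$, the $\mu$-eigenspace of $\Box$ on $N_{C_\varepsilon}(m)$ has real dimension at most $\dim_\R\mathcal E$.
\end{lemma}

\begin{proof}
Take a sequence $\varepsilon\to0$ and eigensections $s=s_\varepsilon$ of norm $1$. Put $w=w(s)$. A subsequence converges smoothly away from the nodes to a tuple $\tilde s=(s^a)$. On $C^a$, the pair $(s^a,w(s^a))$ is an $L^2$ solution of a first order elliptic system away from finitely many points. No nonzero distribution in $H^{-1}$ on a surface is supported at a point, so $s^a$ extends to a smooth eigensection. We show that no $L^2$ norm is lost and that $\tilde s\in\mathcal E$. Applied to orthonormal families, this proves the lemma. All constants below are independent of $\varepsilon$.

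\emph{Step 1: the equation on a neck.}
Near a node, choose holomorphic coordinates in which $S=\{y_3=0\}$ and $C_\varepsilon=\{y_3=0,\ y_1y_2=\varepsilon\}$, rescaling $\varepsilon$ if necessary. Trivialize $\OO(m)$ there. Parametrize the neck by $y_1=\sqrt\varepsilon e^\zeta$ and $y_2=\sqrt\varepsilon e^{-\zeta}$, where $\zeta=\tau+i\theta$ and $|\tau|\le T=\frac12\log(1/|\varepsilon|)$. Put $\rho=\max(|y_1|,|y_2|)=e^{|\tau|-T}$.

Use the holomorphic conormal frame $dy_3,\ d(y_1y_2)$ and its dual, and write $s=(s_1,s_2)$ and $w=(w_1,w_2)\,d\zeta$. Let $h$ be the matrix of the metric of $N_{C_\varepsilon}(m)$, and $\gamma\,d\tau d\theta$ the area form. The equation $\Box s=\mu s$ becomes
\begin{equation}\label{eq:system}
\db s=h^{-1}\bar w,\qquad \db w=-\tfrac\mu4\,\gamma\,\overline{hs}.
\end{equation}
From the choice of frame,
\[
(h^{-1})_{11}=c_1+O(\rho),\qquad (h^{-1})_{12}=O(\rho),\qquad (h^{-1})_{22}\asymp\det h^{-1}\asymp\gamma\asymp\rho^2,
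\]
with $c_1>0$. The ratio $\gamma/\det h^{-1}$ is the restriction of a smooth positive function on the ambient chart. Hence $\frac\mu4\gamma h_{22}=c_2+O(\rho)$ with $c_2>0$. Put $p=(s_1,w_2)$, $q=(w_1,s_2)$ and $c={\rm diag}(c_1,-c_2)$. Then \eqref{eq:system} gives
\begin{equation}\label{eq:pq}
\db p=c\,\bar q+O\big(\rho|p|+\rho|q|\big),\qquad
\db q=O\big(\rho^2|p|+\rho|q|\big).
\end{equation}
The integral of $|s|^2+|\dd s|^2$ over any part of the neck is comparable to that of $(\rho^2|p|^2+|q|^2)\,d\tau d\theta$, and it is bounded.

For the limit, $\tilde q=O(\rho)$ and $\tilde p=\tilde p^\pm+O(\rho)$ on the two branches. The constants $\tilde p^\pm$ are the components of $r_x(\tilde s)$ in a common frame. So we must prove that $\Delta=\tilde p^+-\tilde p^-$ vanishes.

\emph{Step 2: estimates.}
Elliptic estimates for \eqref{eq:pq} on cylinders of unit length give $\rho|p|+|q|=O(1)$. Write $[f](\tau)$ for the mean of $f$ over the circle, so that $[f]'=2[\db f]$. The Cauchy formula on the cylinder gives the following fact. If $f$ is bounded near the two ends and $\db f=O(\rho^\lambda)$ with $0\le\lambda<1$, then $f-[f]=O(\rho^\lambda)$. Indeed, the kernel acting on nonzero Fourier modes decays like $e^{-|\tau-\tau'|}$.

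Since $\db q=O(\rho)$, we get
\begin{equation}\label{eq:q}
q=b+O(\rho^{1/2}),\qquad b=(b_1,b_2)=[q](0).
\end{equation}
Since $\db p=O(1)$, we get $p-[p]=O(1)$ and $|p|=O(1+T-|\tau|)$. Thus $\rho|p|=O(\rho^{1/2})$, and \eqref{eq:pq} gives
\[
[p]'=2c\,\bar b+O(\rho^{1/2}).
\]
Integrating over the neck, we find $b=O(1/T)$, and then $p=O(1)$. The $L^2$ mass in $\{\rho<\delta\}$ is therefore $O(\delta+1/T)$, so no norm is lost. Integrate instead over $\{\rho<\delta\}$, and let first $\varepsilon\to0$ and then $\delta\to0$. This gives
\begin{equation}\label{eq:jump}
\Delta=(\Delta_1,\Delta_2)=\lim 4Tc\,\bar b .
\end{equation}

\emph{Step 3: Green's formula.}
For two solutions $(s,w)$ and $(\tilde s,\tilde w)$ of \eqref{eq:system} on the same curve, $\db(\tilde w\cdot s)$ is the complex conjugate of $\db(w\cdot\tilde s)$. Remove the regions $\{\rho<\rho_0\}$ from $C_\varepsilon$, where $\rho_0=T^{-4}$. What remains is a graph over part of $C_0$, whose $C^3$ norm is $O(|\varepsilon|\rho_0^{-A})$ for a fixed $A$. After transport to this graph, the limit $(\tilde s,\tilde w)$ solves the system up to an error of the same form, which is exponentially small in $T$. Stokes' theorem therefore gives
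\[
\sum_{\rm nodes}\Big(\big[\tilde w\cdot s-\overline{w\cdot\tilde s}\,\big]_+-\big[\tilde w\cdot s-\overline{w\cdot\tilde s}\,\big]_-\Big)=o(1/T),
\]
where the means are taken over the two circles $\rho=\rho_0$. On these circles, \eqref{eq:q} and the bound on $p$ give
\[
\tilde w\cdot s=\tilde p_2^\pm b_2+O(T^{-2}),\qquad w\cdot\tilde s=b_1\tilde p_1^\pm+O(T^{-2}).
\]
Hence $\sum(\Delta_2b_2-\overline{\Delta_1b_1})=o(1/T)$. Multiply by $4T$ and use \eqref{eq:jump}. We obtain
\[
\sum_{\rm nodes}\left(\frac{|\Delta_1|^2}{c_1}+\frac{|\Delta_2|^2}{c_2}\right)=0 .
\]
So $\Delta=0$ at every node.
\end{proof}

\subsection{Plane curves and Killing fields}

\begin{lemma}\label{lem:plane}
If $P$ is a line, then $E_{-1}(P)=0$. If $P$ is a smooth plane curve of degree at least $2$, then $E_{-2}(P)=\{K_B;\ B\in\mathfrak a\}$.
\end{lemma}

\begin{proof}
For a line, $N_P(-1)$ is flat and trivial, and the eigenvalues of $\Box$ are $4l(l+1)\neq3$.

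For $P$ in a plane $\Pi$, there is a parallel splitting $N_P(-2)=\OO(-1)\oplus N_{P/\Pi}(-2)$. The map $s\mapsto w(s)$ identifies each positive eigenspace on the second summand with the corresponding one on $T^*P\otimes N_{P/\Pi}(-2)^*$. By adjunction, this bundle is $\OO(-1)$, with its standard metric up to a constant. On $\OO(-1)$ the Bochner--Kodaira identity reads $\|\dd s\|^2=\|\dd\bar s\|^2+4\|s\|^2$. So the eigenspace for the eigenvalue $4$ is conjugate to $H^0(P,\OO(1))\cong\C^3$. Hence $\dim_\C E_{-2}(P)=6=\dim_\C\mathfrak a$.
\end{proof}

Next we compute $r_x$ on Killing fields. Represent a point of $C\subset S$ by a unit vector $x$. Take a unitary frame $x,e,e',\eta$ of $\C^4$, with $e$ tangent to the cone over $C$ and $e'$ tangent to the cone over $S$. The second fundamental form of a complex cone is complex bilinear, so $\dd_eK_B=2(Be)^\perp$ for $B\in\mathfrak a$. Thus $r_x(K_B)$ is given by $\beta_B(x,\eta)$ and by the restriction of $\beta_B$ to ${\rm span}(e,e')$. In particular, \emph{it depends on $S$ and $x$ but not on $C$}. It vanishes exactly when $B$ lies in the complex subspace
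\[
\KK_x=\{B\in\mathfrak a;\ \beta_B(x,\eta)=\beta_B(e,e')=0\}.
\]

\subsection{Construction of nonresonant curves}

\begin{proof}[Proof of Theorem \ref{thm:comparison}, Part 3]
Denote the given curve by $Y$. Fix a plane $\Pi_0$ transverse to $Y$, and a line $\ell\subset\Pi_0$ disjoint from $Y$. Take $d\ge\max(7,\deg Y)$ so large that:
\begin{itemize}
\item $H^1(\II_Y(k))=0$ for $k\ge d-4$;
\item a general surface of degree $d$ containing $Y$ is smooth;
\item elements of $H^0(\II_Y(d-1))$ take arbitrary values at any seven points outside $Y$.
\end{itemize}

\emph{Step 1: choice of a surface.}
We find a smooth surface $S\supset Y$ of degree $d$, transverse to $\ell$, such that $P_0=S\cap\Pi_0$ is smooth and
\begin{equation}\label{eq:good}
E_{-1}(P_0)=0,\qquad \bigcap_{x\in S\cap\ell}\KK_x=0 .
\end{equation}
These are open conditions, so it suffices to satisfy them with a surface which is smooth along $P_0$.

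Among the curves of degree $d$ in $\Pi_0$ through $Y\cap\Pi_0$, there is a nodal union of lines which is transverse to $\ell$ and whose nodes avoid $Y$. Apply Lemmas \ref{lem:node} and \ref{lem:plane} in the surface $\Pi_0$. They give a smooth perturbation $P_0$ through $Y\cap\Pi_0$ with $E_{-1}(P_0)=0$. Since $H^1(\II_Y(d-1))=0$, the curve $P_0$ is cut out by a surface $S\supset Y$ of degree $d$. We may change the equation of $S$ by the equation of $\Pi_0$ times an element of $H^0(\II_Y(d-1))$. In this way we can prescribe the tangent planes of $S$ at seven points of $P_0\cap\ell$. Any plane other than $\Pi_0$ which contains the tangent line of $P_0$ is allowed.

Let $T\subset\C^4$ be the $2$-plane over that tangent line at $x$. If $B\in\KK_x$ for all allowed choices, then $\beta_B(T,T^\perp)=0$. Suppose this holds at two of the seven points, with planes $T\ne T'$. The normal to $T+T'$ then lies in the kernel of $\beta_B$. It follows that $T^\perp$ and $T'^\perp$ lie in this kernel as well, so $B=0$. Thus a given $B\neq0$ can be excluded at all but one of the seven points. We choose the tangent planes one at a time, each time lowering the dimension of $\bigcap\KK_x$. After at most six steps we have \eqref{eq:good}.

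\emph{Step 2: choice of a nodal curve.}
Take $t\ge d$ such that $\OO_S(t)(-Y)$ is very ample. Let $C_*$ be a general curve in this linear system. Consider the planes $\Pi$ near $\Pi_0$ with $\Pi\cap\Pi_0$ a line near $\ell$. They form a nonempty open set $\mathcal U$. For $\Pi\in\mathcal U$, the curve $P=S\cap\Pi$ is smooth, $E_{-1}(P)=0$, and $\bigcap_{x\in P\cap P_0}\KK_x=0$. The points of $C_*\cap\Pi$ with $\Pi\in\mathcal U$ fill an open subset of $C_*$.

Let $m\in\{-1,-2\}$, and suppose that $s\in E_m(C_*)$ satisfies $r_x(s)=0$ on this open subset. There $s$ lies in the holomorphic subbundle $N_{C_*/S}(m)$, and hence so does $\dd s$. But $\dd s$ is also orthogonal to this subbundle. So $\dd s=0$ there, and the eigenvalue equation gives $s=0$ there. By analyticity, $s=0$ on $C_*$.

The spaces $E_m(C_*)$ are finite dimensional. So we can choose $\Pi_1,\dots,\Pi_n\in\mathcal U$ such that, with $P_k=S\cap\Pi_k$,
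\begin{equation}\label{eq:kill}
s\in E_m(C_*),\quad r_x(s)=0\ \text{ on } C_*\cap(P_1\cup\dots\cup P_n)\quad\Longrightarrow\quad s=0 .
\end{equation}
We choose them generically, so that $C_0=C_*\cup P_0\cup\dots\cup P_n$ is nodal.

\emph{Step 3: smoothing.}
Let $C'=C_\varepsilon$ be a small smoothing of $C_0$ in a general pencil of the very ample system $\OO_S(t+n+1)(-Y)$. It is smooth and connected. We compute the spaces $\mathcal E$ of Lemma \ref{lem:node}.

For $(m,\mu)=(-1,3)$, the components on all $P_k$ vanish. Then $\mathcal E=0$ by \eqref{eq:kill}.

For $(m,\mu)=(-2,4)$, the space $\mathcal E$ contains the tuples defined by a single $B\in\mathfrak a$. By Lemma \ref{lem:plane}, the component of any element of $\mathcal E$ on $P_k$ is $K_{B_k}$ for some $B_k\in\mathfrak a$. Subtracting the tuple defined by $B_0$, we may assume that $B_0=0$. Then $B_k\in\KK_x$ for all $x\in P_k\cap P_0$, so $B_k=0$. By \eqref{eq:kill}, the component on $C_*$ also vanishes. Hence $\mathcal E\cong\mathfrak a$.

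By Lemma \ref{lem:node}, $C'$ is nonresonant. It is linked to $Y$ by $S$ and a surface of degree $t+n+1$. So $\HH_{C'}\sim\HH_Y$ by Lemma \ref{lem:link}.
\end{proof}

\section{Singularities of the moduli space}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For Part 1, Proposition \ref{prop:curves} gives a smooth connected curve with $\HH_C\sim(Z(\C),z)$. By Part 3 of Theorem \ref{thm:comparison}, we may take $C$ nonresonant. Then Part 2 of that theorem gives $\M_{L_C}\sim(Z(\C),z)$.

For Part 2, Proposition \ref{prop:curves} gives a $\sigma$-invariant smooth connected curve with $\HH_C^\sigma\sim(Z(\R),z)$. Take $L=L_C/Q_8$ and use Part 1 of Theorem \ref{thm:comparison}.

The last assertion is Proposition \ref{prop:second}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
1. Every $\M_L$ is a real analytic germ. Conversely, Rond \cite{Rond} proved that every real, respectively complex, analytic germ is homeomorphic to one defined by polynomials whose coefficients are real, respectively complex, algebraic numbers. Replace a generator of the coefficient field by a new variable, subject to its minimal polynomial. The germ is then defined over $\Q$, and Theorem \ref{thm:main} applies.

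2. Apply Theorem \ref{thm:main} to $Z=\{y^2=x^{2k+1}\}\subset\C^2$ at the origin. There are analytic map germs $f:\C^2\times\R^b\to\ker D\times\R^a$ and $g$ in the opposite direction, which restrict to mutually inverse bijections between $Z\times\R^b$ and $\M_L\times\R^a$. For real $t$, write $f(t,0,0)=(v(t),u(t))$. For $t>0$ the point $(t,t^{k+1/2})$ lies in $Z$, so $\kappa(v(t))=O(t^{k+1/2})$. By analyticity, $\kappa(v(t))=O(t^{k+1})$. Hence $v'(0)$ is unobstructed to order $k$.

The map $g\circ f$ fixes the points $(t,t^{k+1/2},0)$, so its differential at $0$ fixes $(1,0,0)$. Suppose that a smooth curve $c(t)$ in $\M_L$ through $0$ has velocity $v'(0)$. Then $g(c(t),u(t))$ gives a smooth curve $(x(t),y(t))$ in $Z$ with $x'(0)=1$. This forces $|y(t)|\asymp|t|^{k+1/2}$, which is impossible for a smooth function.
\end{proof}

\section*{Appendix}
\appendix

\section{Linkage of space curves}

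In the appendices, a curve is a locally Cohen--Macaulay subscheme of $\CP^3$ of pure dimension one. Two curves $Y,Y'$ are {\bf linked} by forms $f,g$ without common factor if $\II_{Y'}=(f,g):\II_Y$. The following two lemmas are standard (\cite{Kleppe, PS}). The map $j$ defines a real structure on the forms of even degree.

\begin{lemma}\label{lem:link}
Let $Y,Y'$ be linked by forms of degrees $d,t$. Suppose that $H^1(\II_Y(k))=0$ for $k=d,\ t,\ d-4,\ t-4$. Then $\HH_Y\sim\HH_{Y'}$. If $Y$ is $\sigma$-invariant and the forms are real, then also $\HH_Y^\sigma\sim\HH_{Y'}^\sigma$.
\end{lemma}

\begin{proof}
Linkage gives $H^1(\II_{Y'}(k))\cong H^1(\II_Y(d+t-4-k))^*$. So $H^1$ of the twists by $d$ and by $t$ vanishes for both ideals. Consider the triples consisting of a curve and two forms of degrees $d,t$ vanishing on it. By cohomology and base change, they form a vector bundle over the Hilbert scheme near $Y$, and likewise near $Y'$. By \cite[Section 2]{Kleppe}, linkage commutes with base change in flat families, and defines an isomorphism between the open sets of triples in which the two forms have no common factor. All these maps commute with $\sigma$ in the real case.
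\end{proof}

\begin{lemma}\label{lem:smoothlink}
Let $Y$ be a curve which is locally a divisor on a smooth surface. For large $d$, two general elements of $H^0(\II_Y(d))$ link $Y$ to a smooth connected curve.
\end{lemma}

\begin{proof}
Locally $\II_Y=(g_1,g_2)$ with $dg_1\ne0$. The blow-up of $Y$ is locally $\{g_1t_2=g_2t_1\}$. It has at most one singular point in each fibre, so its singular set has dimension at most $1$. For large $d$ it is embedded by $H^0(\II_Y(d))$, and the fibres over $Y$ become lines. By Bertini's theorem, two general hyperplanes cut out a smooth connected curve containing none of these lines. This curve meets each fibre in at most one reduced point, so it embeds in $\CP^3$. If the two forms are $f=a_1g_1+a_2g_2$ and $g=b_1g_1+b_2g_2$, its image has ideal $(f,g,a_1b_2-a_2b_1)=(f,g):\II_Y$.
\end{proof}

\section{Space curves with prescribed deformations}

\begin{proposition}\label{prop:curves}
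Let $Z$ be as in Theorem \ref{thm:main}. For $z\in Z(\C)$ there is a smooth connected curve $C$ with $\HH_C\sim(Z(\C),z)$. For $z\in Z(\R)$ there is a $\sigma$-invariant smooth connected curve $C$ with $\HH_C^\sigma\sim(Z(\R),z)$.
\end{proposition}

\begin{proof}
\emph{Step 1: plane configurations.}
We use Mn\"ev's theorem in the form \cite[Th\'eor\`eme 1.14]{Laf}. For an affine scheme $Z$ of finite type over $\Z$, there is an open subset of some $Z\times\mathbb A^N$ which maps onto $Z$ and is isomorphic to a space of point configurations in the projective plane with prescribed collinearities, modulo ${\rm PGL}(3)$. Its fibre over $z$ is a nonempty open subset of $\mathbb A^N$, so it has real points if $z$ is real.

We thus obtain distinct points $p_i\in\C^2$ and distinct lines $l_k$, each containing at least two of the points, with the following property. The reduced germ $X$ of deformations preserving their incidences is stably isomorphic to $(Z(\C),z)$. In the real case the configuration is real, and its real deformations form a germ stably isomorphic to $(Z(\R),z)$.

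Choose coordinates $p_i=(a_i,a_i')$ in which the $a_i$ are distinct and the $a_i'$ are distinct. In the real case we take the real plane to be $\{a'=\bar a\}$, and then this is automatic.

\emph{Step 2: lines in $\CP^3$.}
Write $\C^4=U\oplus U'$ with $U'=jU$. Use a basis of $U$ and its image under $j$ to identify the lines $\mathbb P(U)$ and $\mathbb P(U')$ with $\C\cup\{\infty\}$. Let $A_i$ be the line joining $a_i\in\mathbb P(U)$ to $a_i'\in\mathbb P(U')$, and let $A_0$ join $\infty$ to $\infty$. We call these the $A$-lines. They are pairwise disjoint, and each is $\sigma$-invariant in the real case.

Each $l_k$ is the graph of a M\"obius map $\mathbb P(U)\to\mathbb P(U')$ fixing $\infty$. The graph of a linear lift $U\to U'$ of this map is a line in $\CP^3$. It meets $A_0$, and it meets $A_i$ exactly when $p_i\in l_k$. The lift is unique up to a scalar. For each $k$ take two general lifts. In the real case take one general lift and its image under $\sigma$, which is another lift because it meets the same three $A$-lines. These lines, together with $\mathbb P(U)$ and $\mathbb P(U')$, are the $B$-lines. They are pairwise disjoint, and we relabel them as $B_1,B_2,\dots$.

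Let $R$ be the reduced germ of deformations of all these lines in which intersecting lines continue to intersect. The triple $(\mathbb P(U),\mathbb P(U'),A_0)$ moves in a ${\rm PGL}(4,\C)$-orbit. Once it is fixed, the other $A$-lines are points of $\C^2$, and the other $B$-lines are lines in $\C^2$ together with a scalar. The two lines of a pair give the same line in $\C^2$, since it passes through two marked points. Thus $R$ is the product of $X$ and a smooth germ. In the real case, the same description shows that $R^\sigma\sim(Z(\R),z)$.

\emph{Step 3: doubling the $B$-lines.}
A line subbundle $\OO(-q)\subset N_{B_k}$ defines a double line $\tilde B_k$, with nilradical $\OO(q)$ and $\chi(\OO_{\tilde B_k})=q+2$. Every Cohen--Macaulay double structure on a line arises in this way (\cite{Ferrand}). The scheme $A_i\cap\tilde B_k$ has length at most $2$. Equality holds exactly when the lines meet and the subbundle points along $A_i$ at the node.

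Fix a large $q$ and require equality at all nodes. These are independent linear conditions on ${\rm Hom}(\OO(-q),N_{B_k})$, and a general solution has no zeros. So the configurations with such double structures form a germ $\tilde R$ which is smooth over $R$. In the real case we choose the base point $\sigma$-invariant.

Let $Y=\bigcup A_i\cup\bigcup\tilde B_k$. At a node it has local equations $y_3=y_1y_2^2=0$, so it is locally a divisor on a smooth surface. The intersections have constant length over $\tilde R$, so these unions form a flat family. The resulting map from $\tilde R$ to the Hilbert scheme is injective on tangent vectors. Indeed, a first order deformation of a line or a double line is determined by its restriction to the complement of the nodes. So $\tilde R$ embeds in $\HH_Y$.

\emph{Step 4: $\tilde R=\HH_Y$.}
By curve selection, it suffices to show that a flat family $Y_t$ over a disc, with $Y_0=Y$, lies in $\tilde R$ for small $t$. The $Y_t$ are local complete intersections, so they have no embedded points.

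Let $\NN$ be the nilradical of the structure sheaf of the total space. Both $\NN$ and the quotient by it are flat over the disc. So $\NN_0$ is a nilpotent ideal of $\OO_Y$. It is contained in the nilradical $\bigoplus_k\OO_{B_k}(q-n_k)$ of $\OO_Y$, where $n_k$ is the number of nodes on $B_k$. A reduced curve of degree at most $\deg Y$ has $\chi(\OO)\le\deg Y$. Hence, taking $t\neq0$ small,
\[
\chi(\NN_0)=\chi(\NN_t)\ge\chi(\OO_Y)-\deg Y
=\sum_k(q-n_k+1)+\chi(\OO_{Y_{\rm red}})-\deg Y .
\]
The last two terms do not depend on $q$. As $q$ is large, $\NN_0$ must have a nonzero component on every $B_k$.

The $B_k$ are disjoint. So near each of them $\NN_t$ has multiplicity one, and $Y_t$ is nonreduced along a line $B_{k,t}$ converging to $B_k$. The remaining effective cycle $[Y_t]-2\sum[B_{k,t}]$ converges to $\sum[A_i]$, and so is a sum of disjoint lines $A_{i,t}$. Thus $Y_t$ is the union of the $A_{i,t}$ and of double lines $\tilde B_{k,t}$, with invariants $q_k$, say.

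The flat limit of $\tilde B_{k,t}$ contains $\tilde B_k$, so $q_k\ge q$. Comparing $\chi(\OO_{Y_t})$ with $\chi(\OO_Y)$ gives
\[
\sum_k(q_k-q)=\sum_{\text{nodes of }Y}\big({\rm length}(A_{i,t}\cap\tilde B_{k,t})-2\big)\le0 .
\]
Therefore $q_k=q$ for all $k$, and all the lengths are $2$. Any limit of the maps $\OO(-q)\to N_{B_{k,t}}$, taken up to scale, is generically proportional to the original map. The original map has no zeros, so the two agree up to scale. Hence $Y_t$ lies in the germ $\tilde R$.

\emph{Step 5: a smooth curve.}
We have shown that $\HH_Y\sim(Z(\C),z)$, and that $\HH_Y^\sigma\sim(Z(\R),z)$ in the real case. By Lemma \ref{lem:smoothlink}, two general forms of large even degree link $Y$ to a smooth connected curve $C$. In the real case we choose them real, which is possible because real forms are Zariski dense. Lemma \ref{lem:link} finishes the proof.
\end{proof}

\end{document}
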